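\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Bb}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{Nodal solutions of the Yamabe equation in dimension five and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact Riemannian manifold of dimension $n$ which is not locally conformally flat, and let $L_g$ be its Yamabe operator. El Sayed found a nodal solution of $L_gu=|u|^{N-2}u$ when $\lambda_1(L_g)<0<\lambda_2(L_g)$ and $n\ge6$. We extend this to $n=5$, with no assumption on the mass. We also obtain infinitely many nodal solutions, for either sign of the Yamabe invariant and without symmetry, when $L_g$ is invertible and the mass ($n=5$) or the Weyl tensor ($n\ge6$) vanishes nowhere.
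\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold without boundary, of dimension $n\ge3$. Its \emph{Yamabe operator} is
$$L_g=c_n\Delta_g+S_g,\qquad c_n=\frac{4(n-1)}{n-2},$$
where $\Delta_g=-\operatorname{div}\nabla$ and $S_g$ is the scalar curvature. We write $\lambda_1<\lambda_2\le\cdots$ for the eigenvalues of $L_g$ and put $N=\frac{2n}{n-2}$. We look for \emph{nodal}, that is sign-changing, solutions of
\begin{equation}\label{eq}
L_gu=\ep|u|^{N-2}u,\qquad \ep\in\{-1,0,1\}.
\end{equation}

When $\lambda_1<0$, El Sayed \cite{ES} proved that \eqref{eq} has a nodal solution with $\ep=\operatorname{sign}\lambda_2$. If $\lambda_2\le0$ no further assumption is needed. If $\lambda_2>0$, the theorem requires that $n\ge6$ and that $(M,g)$ is not locally conformally flat. Humbert, Petrides and Premoselli \cite{HPP} later treated lower dimensions when the mass of the Green function is positive somewhere. Both papers minimize a conformal eigenvalue below the threshold given by the sphere. But the positive mass theorem does not apply when $\lambda_1<0$, and the mass can be negative everywhere.

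We work above this threshold. Our main result, Theorem \ref{th1}, is that El Sayed's theorem holds for $n\ge5$. It follows from two statements of independent interest. Theorem \ref{th2} gives infinitely many nodal solutions, and applies to generic metrics in every dimension $n\ge6$. Theorem \ref{th3} is a criterion involving the Green function at two points, which also applies in dimensions $3$ and $4$.

Section \ref{bubbles} fixes the notation. The theorems are stated and compared with earlier work in Section \ref{nodal}, and proved in Sections \ref{two} and \ref{crown}.

\section{Bubbles in conformal metrics}\label{bubbles}

From now on $\ep=1$ and $\ker L_g=\{0\}$. Put $p=N-1$, $N'=N/p$ and $P_g=L_g/c_n=\Delta_g+s_g$. After multiplying $u$ by a constant, \eqref{eq} becomes $P_gu=|u|^{p-1}u$, the Euler equation of
$$J(u)=\frac12\int_M uP_gu\,dv_g-\frac1N\int_M|u|^N\,dv_g .$$
Weak solutions are of class $C^3$ by the usual regularity theory. Whenever $g$ is replaced by $\varphi^{N-2}g$, we replace a function $u$ by $u/\varphi$ and a right-hand side $h$ by $h/\varphi^{p}$. This leaves $J$ unchanged.

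On $\R^n$, the positive solutions of $\Delta U=U^p$ are the \emph{bubbles}
$$U_{x,\nu}(y)=\kappa\,\nu^{\frac{n-2}2}\big(\nu^2+|y-x|^2\big)^{-\frac{n-2}2},\qquad \kappa=(n(n-2))^{\frac{n-2}4}.$$
We write $U=U_{0,1}$, $\beta=\int U^p$, and $\Bb_R$ for the ball of radius $R$ centred at $0$.

\subsection{Conformal normal coordinates}
Let $\xi\in M$ and let $e$ be an orthonormal frame at $\xi$. By \cite[Theorem 5.1]{LP} there are a conformal metric $g_\xi=(1+O(r^2))g$ and a chart $E_{\xi,e}:\Bb_{r_0}\to M$, both smooth in $(\xi,e)$, in which, with $r=|y|$,
\begin{equation}\label{cnc}
\begin{gathered}
\det g_\xi=1,\qquad g_\xi^{ij}=\delta^{ij}+\tfrac13W_{iajb}\,y^ay^b+O(r^3),\qquad g_\xi^{ij}y^j=(1+O(r^6))y^i,\\
s_{g_\xi}=O(r^2),\qquad c_n\Delta s_{g_\xi}(\xi)=\tfrac16|W_\xi|^2 .
\end{gathered}
\end{equation}
Here $W$ is the Weyl tensor at $\xi$. (Take the coordinates of \cite{LP} to order $8$, then multiply the metric by $(\det)^{-1/n}$.) In particular
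\begin{equation}\label{radial}
P_{g_\xi}U_{0,\mu}=U_{0,\mu}^p+\big(s_{g_\xi}+O(r^4)\big)U_{0,\mu}.
\end{equation}
If $(M,g)$ is locally conformally flat we take $g_\xi$ flat near $\xi$. We set $W_\xi(e)=W_\xi(e_1,e_2,e_1,e_2)$.

\subsection{The mass}
Let $G$ be the Green function of $P_g$, normalized by $G\sim\operatorname{dist}^{2-n}$ at the pole. Then $P_g^{-1}$ has kernel $\kappa G/\beta$. If $n\le5$ or $(M,g)$ is locally conformally flat, the Green function of $g_\xi$ with pole $\xi$ equals $r^{2-n}+m(\xi)+o(1)$. The continuous function $m$ is the \emph{mass}.

Let $\chi$ be a radial cut-off, equal to $1$ near $0$ and supported in $\Bb_{r_0}$. In the metric $g_\xi$ put $h_{\xi,\mu}=\chi U_{0,\mu}^p$. Define
$$B=P^{-1}h_{\xi,\mu}\ \text{ when the mass is defined},\qquad B=\chi U_{0,\mu}\ \text{ otherwise},$$
and let $R=PB-|B|^{p-1}B$. For $n\ge5$ let
$$\vartheta(\mu)=\mu^3\ \ (n=5),\qquad \mu^4|\log\mu|\ \ (n=6),\qquad \mu^4\ \ (n\ge7).$$

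\begin{prop}\label{one}
The following hold as $\mu\to0$.
\begin{enumerate}[\rm(i)]
\item When the mass is defined, $B=\chi U_{0,\mu}+\kappa\mu^{\frac{n-2}2}H_\mu$, where $H_\mu$ converges uniformly to a continuous function with value $m(\xi)$ at $\xi$. Moreover
$$\int h_{\xi,\mu}B=\int U^N+\kappa\beta\,m(\xi)\mu^{n-2}+o(\mu^{n-2}).$$
\item If $n\ge5$ and $(M,g)$ is not locally conformally flat, then uniformly in $\xi$
$$J(B)=J(U)-A(\xi)\vartheta(\mu)+o(\vartheta(\mu)),\qquad \|R\|_{N'}=o(\vartheta(\mu)^{1/2}).$$
Here $A=C_nm$ if $n=5$ and $A=C_n|W|^2$ if $n\ge6$, with $C_n>0$. For $n=5$ one has $\|R\|_{N'}=O(\mu^3)$.
\end{enumerate}
\end{prop}

\noindent\textbf{Proof:} (i) By \eqref{radial}, $PH_\mu$ is bounded by $C(1+r^{4-n})$, and by $C$ in the conformally flat case. It converges to $-P(\chi r^{2-n})$ away from $\xi$, hence in $L^q$ for some $q>n/2$. So $H_\mu$ converges in $W^{2,q}\subset C^0$ to the Green function minus $\chi r^{2-n}$. The expansion follows.

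(ii) For $n=5$, part (i) gives $\int|B|^N=\int U^N+N\kappa\beta m(\xi)\mu^3+o(\mu^3)$ and $|R|\le C(\mu^{3/2}U_{0,\mu}^{p-1}+\mu^{7/2})$. For $n\ge6$, \eqref{radial} gives $|R|\le C(r^2U_{0,\mu}+\mu^{\frac{n-2}2})$ and
$$J(B)=J(U)+\tfrac12\int\big(s_{g_\xi}+O(r^4)\big)\chi^2U_{0,\mu}^2+O(\mu^{n-2}).$$
We conclude with \eqref{cnc}. \hfill$\square$

\section{Nodal solutions of the Yamabe equation}\label{nodal}

For $\lambda_1>0$, Ammann and Humbert \cite{AH} obtained one nodal solution when $n\ge11$ and $(M,g)$ is not locally conformally flat, by minimizing the second eigenvalue in the conformal class. Premoselli and V\'etois \cite{PV} showed that this minimum need not be attained when $n\le10$. Infinitely many nodal solutions are known on the sphere \cite{Ding,DMPP} and under symmetry assumptions \cite{CF}.

For $\lambda_1<0$ and $\ker L_g=\{0\}$, the best previous result is that of \cite{HPP}, which extends \cite{ES}. It gives a nodal solution in each of the following cases:
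\begin{itemize}
\item $n\ge6$ and $(M,g)$ is not locally conformally flat;
\item $n\le5$ or $(M,g)$ is locally conformally flat, and $m>0$ at some point.
\end{itemize}
See \cite{CP} for the Euclidean analogue. The mass condition is a real restriction. Near a scalar-flat metric, for instance on $K3\times\mathbb S^1$, the first eigenfunction $\varphi_1$ contributes a positive multiple of $\varphi_1^2/\lambda_1$ to $m$, and the rest stays bounded. So $m<0$ everywhere when $\lambda_1<0$ is small.

\begin{thm}\label{th1}
Let $(M,g)$ be compact, of dimension $n\ge5$, and not locally conformally flat. Assume that $\lambda_1<0<\lambda_2$, or more generally that $\lambda_1<0$ and $\ker L_g=\{0\}$. Then $L_gu=|u|^{N-2}u$ has a nodal solution.
\end{thm}

In the next theorem the sign of $\lambda_1$ is arbitrary, and $Y(\mathbb S^n)$ is the Yamabe invariant of the round sphere.

\begin{thm}\label{th2}
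Assume that $\ker L_g=\{0\}$ and that one of the following holds:
\begin{itemize}
\item $n=5$, $(M,g)$ is not locally conformally flat, and $m$ vanishes nowhere;
\item $n\ge6$ and the Weyl tensor vanishes nowhere.
\end{itemize}
Then for every large integer $k$ the equation $L_gu=|u|^{N-2}u$ has a nodal solution $u_k$ with
$$\int_M|u_k|^N\,dv_g=(k+1)\,Y(\mathbb S^n)^{n/2}+o(1)\qquad(k\to\infty).$$
\end{thm}

\begin{thm}\label{th3}
Assume that $n\le5$ or that $(M,g)$ is locally conformally flat, and that $\lambda_1<0$ and $\ker L_g=\{0\}$. Suppose that there are points $\xi\ne\xi'$ and numbers $a,a'>0$ with
\begin{equation}\label{twopt}
m(\xi)a^2+m(\xi')a'^2-2G(\xi,\xi')aa'>0 .
\end{equation}
Then $L_gu=|u|^{N-2}u$ has a nodal solution. Condition \eqref{twopt} holds as soon as $\max m\ge0$.
\end{thm}

Theorem \ref{th1} follows. For $n\ge6$ it is the result of \cite{ES,HPP} recalled above. For $n=5$ we apply Theorem \ref{th3} if $\max m\ge0$, and Theorem \ref{th2} if $m<0$ everywhere.

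\begin{cor}
The equation $L_gu=|u|^{N-2}u$ has infinitely many nodal solutions
\begin{enumerate}[\rm(i)]
\item on every compact $5$-manifold with $\lambda_1>0$ which is not locally conformally flat;
\item for an open and dense set of smooth metrics on any compact manifold of dimension $n\ge6$.
\end{enumerate}
\end{cor}

In (i) the mass is positive by the positive mass theorem (see \cite{LP}). In (ii), invertibility of $L_g$ is an open and dense condition \cite{GHJL}. So is the non-vanishing of $W$, by transversality, since the bundle of Weyl tensors has rank larger than $n$.

One would like to remove every assumption from Theorem \ref{th1}, and we do not achieve this. Dimensions $3$ and $4$ and locally conformally flat manifolds remain open when \eqref{twopt} fails for all pairs of points. We also do not know whether the non-vanishing assumptions in Theorem \ref{th2} are needed.

The solutions $u_k$ are modelled on the crown solutions of del Pino, Musso, Pacard and Pistoia \cite{DMPP}, which consist of a positive bubble and a ring of $k$ negative ones. Musso and Wei \cite{MW} proved that crowns are nondegenerate, and the trigonometric inequality in Lemma \ref{discrete} is of the type used by them. We need estimates uniform in $k$, so we prove these facts again. Crowns were used as blow-up profiles for subcritical equations in \cite{DMW}. Premoselli and Robert \cite{PR} found that a non-radial profile interacts with the Weyl tensor at order $\mu^2$. Our observation is that for a crown this interaction carries the small factor $k^{3-n}$. It can therefore balance the term $A\vartheta(\mu)$, with no perturbation of the equation or of the metric. This needs $\vartheta(\mu)=o(\mu^2)$, which is why $n\ge5$.

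\section{The case of two bubbles}\label{two}

We prove Theorem \ref{th3}. Testing the equation against $\varphi_1>0$ shows that every nonzero solution changes sign. Also $\int G(\xi,\cdot)\varphi_1$ has the sign of $\lambda_1$, so for each $\xi$ there is $\xi'$ with $G(\xi,\xi')<0$. If $m(\xi)\ge0$, then \eqref{twopt} holds with $a=1$ and $a'$ small.

We use the dual formulation, as in \cite{AS}. On $L^{N'}(M)\setminus\{0\}$ let
$$Q(h)=\frac{\int hP^{-1}h}{\|h\|_{N'}^2},\qquad \Gamma(h)=\frac{\int|h|^{N'-1}h}{\|h\|_{N'}^{N'}},$$
and put $E_0=\int U^N$ and $Q_l=(lE_0)^{-2/n}$.

\subsubsection*{A path above the level $Q_2$}
Let $h_1=h_{\xi,\mu_1}$ and $h_2=h_{\xi',\mu_2}$ have disjoint supports, with $\mu_1^{(n-2)/2}=at$ and $\mu_2^{(n-2)/2}=a't$. For $\sigma\in[0,1]$ and $h=(1-\sigma)h_1-\sigma h_2$, Proposition \ref{one} gives, as $t\to0$,
\begin{align*}
\|h\|_{N'}^{N'}&=\big((1-\sigma)^{N'}+\sigma^{N'}\big)E_0+o(t^2),\\
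\int hP^{-1}h&=\big((1-\sigma)^2+\sigma^2\big)E_0+o(t^2)\\
&\quad+\kappa\beta t^2\big[(1-\sigma)^2a^2m(\xi)+\sigma^2a'^2m(\xi')-2\sigma(1-\sigma)aa'G(\xi,\xi')\big].
\end{align*}
Since $N'<2$, the limit of $Q(h)$ is at least $Q_2$, with equality only at $\sigma=\frac12$. Near $\sigma=\frac12$ the bracket is positive by \eqref{twopt}. So $Q>Q_2$ along the segment when $t$ is small. We then join $-h_2$ to $-h_1$ through single concentrated bubbles, on which $Q$ is close to $Q_1$. This gives a path from $h_1$ to $-h_1$ in $\{Q>Q_2\}$.

\subsubsection*{Conclusion}
Suppose that $0$ is the only solution. Let $\|h_i\|_{N'}=1$, $Q(h_i)\to q>Q_2$ and $Q'(h_i)\to0$. Then $u_i=q^{-(n+2)/4}P^{-1}h_i$ is a bounded Palais--Smale sequence for $J$, and $\int|u_i|^N\to q^{-n/2}<2E_0$.

By Struwe's theorem (\cite{St}, see \cite{Ve} for manifolds), a subsequence is, up to $o(1)$ in $H^1$, the sum of a solution on $M$ and of rescaled nonzero finite-energy solutions on $\R^n$. The integrals $\int|\cdot|^N$ of these add up. A nodal solution on $\R^n$ contributes at least $2E_0$. So there is exactly one term, and it is a bubble up to sign. Hence $q=Q_1$ and $|\Gamma(h_i)|\to1$.

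By Ekeland's principle, $\sup Q=Q_1$, and $\Gamma\neq0$ on $\{Q\ge Q_1-\eta\}$ for some $\eta>0$. Moreover $\|h\|_{N'}\|Q'(h)\|$ is bounded below on $\{q\le Q\le Q_1-\eta\}$ for each $q>Q_2$. The flow of an odd pseudo-gradient field, homogeneous of degree one, therefore pushes our path into $\{Q\ge Q_1-\eta\}$. Its endpoints remain opposite. Since $\Gamma$ is odd and continuous, this is a contradiction. \hfill$\square$

\section{The case of a nowhere vanishing mass or Weyl tensor}\label{crown}

We prove Theorem \ref{th2}. By assumption $A$ vanishes nowhere and $W\not\equiv0$. The integer $k$ tends to infinity, and the symbols $O$, $o$, $\lesssim$, $\asymp$ are uniform in all other parameters.

\subsection{The ansatz}
Put
$$d=2\pi/k,\qquad \delta=d^{\frac{n-2}2},\qquad \alpha=d^{n-3}\asymp k\delta^2 .$$
Define the small number $\mu_k$, and $\theta$, by $\vartheta(\mu_k)=\alpha\mu_k^2=\theta$. Let $\mu=t\mu_k$, with $t$ in a fixed compact interval of $(0,\infty)$. Let $n_*=3$ if $n=5$ and $n_*=4$ otherwise. Then
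\begin{equation}\label{sizes}
\alpha=o(\delta),\qquad \delta^2=o(\alpha),\qquad \mu^2\lesssim\min(\alpha,d^3),\qquad \mu^{n_*}\lesssim\theta=o(\delta^2).
\end{equation}

\subsubsection*{The ring}
For $j=1,\dots,k$ (indices modulo $k$) let $x_j=(e^{ijd},0)\in\mathbb C\times\R^{n-2}$. Put $T=\sum_{l\ne k}|x_l-x_k|^{2-n}\sim2\zeta(n-2)d^{2-n}$. Define $a=\nu^{(n-2)/2}$ by
$$\kappa aT=U(x_k),\qquad\text{so that}\qquad a\asymp\delta^2,\quad \nu\asymp d^2 .$$
Let $U_j=U_{x_j,\nu}$ and $w=\chi_*\sum_jU_j$, where the cut-off $\chi_*$ equals $1$ on $\Bb_3$ and is supported in $\Bb_4$.

Let $D_j\subset D_j'$ be the balls of centre $x_j$ and radii $d/8$ and $d/4$. Let $\Sigma_j$ be the sector of $\Bb_3$ where the polar angle is within $d/2$ of $jd$. Let $\rho$ be $d$ plus the distance to the unit circle, and put
$$\|\phi\|_j^2=\int_{\Sigma_j}|\nabla\phi|^2+\rho^{-2}\phi^2 .$$
The Hardy and Sobolev inequalities give $\sum_j\|\phi\|_j^2\lesssim\|\phi\|^2_{H^1(\Bb_3)}$ and $\|\phi\|_{L^N(D_j)}\lesssim\|\phi\|_j$. Let $w^\circ$ equal $w-U_j$ on each $D_j$, and $w$ elsewhere. Taking derivatives piecewise, we have
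\begin{equation}\label{w}
|\nabla^lw^\circ|\lesssim\alpha\rho^{3-n-l},\qquad \|w^\circ\|_j\lesssim\delta,\qquad \int_{\Sigma_j}(w^\circ)^2=o(\delta^2),\qquad \int_{\Sigma_j}w\lesssim\delta^2 .
\end{equation}
Direct integration also gives $\int U_j^2\lesssim d^4$ and
\begin{equation}\label{Uj}
\int_{D_j'}(U_j+U_j^{p-1})\lesssim d^n,\qquad \|U_j^{p-1}\|_{L^{N'}(D_j')}\lesssim d^{n-2}+d^{\frac{n+2}2}|\log d| .
\end{equation}

\subsubsection*{Deformations of the ring}
For $f=(\sigma_j,\tau_j)_j\in(\R\times\R^n)^k$ put $y_j=x_j+\tau_j$, $\nu_j=e^{\sigma_j}\nu$ and
$$[f]_j=|\sigma_j|+|\tau_j|+\frac{|\tau_{j+1}-\tau_j|+|\tau_j-\tau_{j-1}|}d,\qquad \|f\|^2=\delta^2\sum_j[f]_j^2 .$$
We always assume $\|f\|\le\eta_1\delta$ with $\eta_1$ small and fixed, so that $[f]_j\le\eta_1$. Write $\tau_j^\parallel\in\R$ and $\tau_j^\perp\in\R^{n-1}$ for the components of $\tau_j$ in the frame $(ix_j;x_j,e_3,\dots,e_n)$. Rotations of the sphere are removed by restricting $f$ to
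$$\cF=\Big\{f:\ \sum_j\tau_j^\parallel=0,\ \ \sum_je^{ijd}\tau_j^\perp=0\Big\}.$$

Let $\chi_j$ be a cut-off at scale $d$, equal to $1$ on $D_j$ and supported in $D_j'$. Take a partition of unity in the polar angle at scale $d$, and multiply it by a fixed cut-off supported within distance $\frac12$ of the circle. This gives functions $\pi_j$, which we choose equal to $1$ on $D_j'$. Put
$$\Phi_f(y)=y+\sum_j\pi_j(y)\tau_j+\sum_j\chi_j(y)(e^{\sigma_j}-1)(y-x_j).$$
Then $|D\Phi_f-I|\lesssim[f]_j$ on $\Sigma_j$, so $\Phi_f$ is a diffeomorphism.

\subsubsection*{The tilt}
Identify $\R^n\cup\{\infty\}$ with $\mathbb S^n$ by stereographic projection. For $c\in\R^2$ with $|c|\le c_0$, where $c_0$ is small, let $M_c$ be the rotation of angle $|c|$ in the plane spanned by $(c,0)$ and the polar axis. It preserves $U$. It maps the unit circle to a circle in $\mathbb C\times\{0\}$ of radius $1/\cos|c|$, whose centre has norm $\tan|c|$. Choose diffeomorphisms $\Psi_c$ of $\R^n$, smooth in $c$, equal to $M_c$ on $\Bb_4$ and to the identity outside $\Bb_5$, with $\Psi_0=\mathrm{id}$.

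For $b=(\xi,e,t,c)$ we work in the chart $\Xi_b(y)=E_{\xi,e}(\mu\Psi_c(y))$. Let $g_b$ be the conformal metric that has determinant one in this chart and equals $\mu^{-2}g_\xi$ outside $\Bb_5$. On $H^1(M)$ we use the norm $\|\phi\|^2=\int(|\nabla\phi|^2+\mu^2\phi^2)\,dv_{g_b}$, which is uniformly equivalent to the usual one.

\subsubsection*{Normal coordinates at the small bubbles}
The map $M_c$ carries $U_{y_j,\nu_j}$ to a bubble with centre $y_j'=M_c(y_j)+O(\nu^2)$. Let $\xi_j=E_{\xi,e}(\mu y_j')$, and let $e^j$ be the orthonormalized coordinate frame at $\xi_j$. Near $y_j$ put
$$\Gamma_j(y)=\Xi_b^{-1}\circ E_{\xi_j,e^j}\big(\mu(M_c(y)-y_j')\big).$$
By \eqref{cnc}, the change of charts from the point with coordinate $y'$ to the point $\xi$ is $y\mapsto y'+y$, up to terms of order three in $(y',y)$. Hence $\Gamma_j=\mathrm{id}+O(\mu^2)$, together with all derivatives in $y$ and in the parameters $y_j,\sigma_j,c$. Also $\Gamma_j$ fixes the point $M_c^{-1}(y_j')$. Put
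$$\Phi=\Phi_f+\sum_j\chi_j\,(\Gamma_j-\mathrm{id})\circ\Phi_f,\qquad \omega=1+\sum_j\chi_j\big((\det D\Phi_j)^{1/N}-1\big),$$
where $\Phi_j(y)=\Gamma_j(y_j+e^{\sigma_j}(y-x_j))$. Note that $\Phi=\Phi_j$ on $D_j$. We pull everything back:
$$\hat g=\omega^{2-N}\Phi^*g_b,\qquad \hat s=s_{\hat g},\qquad \hat B=\omega\,B\circ\Phi,\qquad \hat R=\omega^p\,R\circ\Phi .$$
With $\cN(v,\psi)=\frac1N(|v+\psi|^N-|v|^N)-|v|^{p-1}v\psi$, we define
\begin{equation}\label{G}
\begin{aligned}
\cG_b(f,\psi)&=J_{\hat g}(\hat B+\psi)\\
&=J(B)+\int\Big(\hat R\psi+\tfrac12|\nabla\psi|_{\hat g}^2+\tfrac12\hat s\psi^2-\cN(\hat B,\psi)\Big)dv_{\hat g}.
\end{aligned}
\end{equation}
The same construction on Euclidean space, with $U$ in place of $B$, has $\Gamma_j=\mathrm{id}$ and $R=0$. It gives the \emph{flat} functional $\cG_c^\flat$, for $\psi\in D^{1,2}(\R^n)$ with the norm $\|\nabla\psi\|_2$. On $\Bb_4$ its coefficients do not depend on $c$.

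On $\Bb_5$, the metric $g_b$ differs from its flat counterpart by $O(\mu^2)$, and $B$ and $R$ differ from theirs by $O(\mu^{n_*})$, in every $C^l$ norm. For $n=5$ this uses interior estimates for $H_\mu$. The definitions therefore give the following rules.
\begin{enumerate}[(a)]
\item On $\Sigma_j$ the coefficients $\hat g$, $\rho^2\hat s$ and $\hat B$ are bounded, and $\hat B\asymp1$. Each differentiation in a direction $\dot f$ produces a factor $O([\dot f]_j)$.
\item Their differences from the flat coefficients satisfy the same bounds with an extra factor $\mu^2$. The function $\hat R$ satisfies them with an extra factor $\mu^{n_*}$. This remains true after differentiating in $c$.
\item On $D_j$ we have $\det\hat g=1$, the flat $\hat g$ is Euclidean, and $\hat s=O(\mu^2)$. Moreover
$$P_{\hat g}U_j-U_j^p=O(\mu^4)\,U_j ,$$
with the same rules for derivatives. Indeed $U_j$ corresponds to a radial bubble in the chart $E_{\xi_j,e^j}$, so \eqref{radial} applies.
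\end{enumerate}

\subsubsection*{The constraints}
Fix $\Theta=(\Theta^0,\dots,\Theta^n)$ in $C_c^\infty(\Bb_{1/4})$, dual in $L^2$ to the derivatives of $U_{x,\nu}$ with respect to $(\log\nu,x)$ at $U$. Put $\Theta_0=\Theta$, $\Theta_j=\nu^{-\frac{n+2}2}\Theta((y-x_j)/\nu)$ and
$$\cH=\Big\{\phi:\ \int\phi\,\Theta_j\,dy=0,\ \ 0\le j\le k\Big\}.$$
We consider $\cG_b$ for $z=(f,\psi)\in\cF\times(-w+\cH)$, and put $z_*=(0,-w)$. Theorem \ref{th2} rests on three propositions.

\begin{prop}\label{red}
For large $k$, $\cG_b$ has a critical point $z_b$ on $\cF\times(-w+\cH)$, of class $C^1$ in $b$, with $\|z_b-z_*\|=o(\delta)$. There is $\eta>0$ such that $\|z-z_b\|\lesssim\|\cG_b'(z)\|$ whenever $\|z-z_*\|\le\eta\delta$. The same holds for $\cG_0^\flat$.
\end{prop}

\begin{prop}\label{exp}
There are constants $\gamma>0$ and $J_k=(k+1)J(U)+o(1)$ such that $F(b)=\cG_b(z_b)$ satisfies
$$F(b)=J_k-\theta\Big(A(\xi)\,t^{n_*}+\gamma\,t^2\,\frac{W_\xi(e)}{\cos|c|}\Big)+o(\theta).$$
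This expansion can be differentiated once with respect to $c$.
\end{prop}

\begin{prop}\label{nat}
For large $k$, if $b$ is a critical point of $F$ and $z_b=(f,\psi)$, then $\hat B+\psi$ is a critical point of $J_{\hat g}$.
\end{prop}

\subsection{Proof of Theorem \ref{th2}}
Let $\varsigma$ be the sign of $A$. Put $\tilde F=-\varsigma(F-J_k)/\theta$ and
$$\varphi(\xi,e,t)=|A(\xi)|t^{n_*}+\varsigma\gamma t^2W_\xi(e).$$
A nonzero Weyl tensor is trace-free and is determined by the numbers $W_\xi(e)$, so these take both signs. Since $n_*>2$, $\varphi$ has a negative minimum $-4\eta$, attained at some point $b_0$. The set $K=\{\varphi\le-\eta\}$ is compact, and $\varsigma\gamma t^2W_\xi(e)\le-\eta$ on $K$. We choose the interval for $t$ so that it contains a neighbourhood of the values taken on $K$.

By Proposition \ref{exp}, there is $c_1<c_0/2$ such that for large $k$:
\begin{itemize}
\item $\tilde F<-3\eta$ on $\{b_0\}\times\{|c|\le c_0\}$;
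\item $\tilde F>-2\eta$ on $\partial K\times\{|c|\le2c_1\}$;
\item $c\cdot\partial_c\tilde F<0$ on $K\times\{c_1\le|c|\le c_0\}$.
\end{itemize}
We now use Wa\.zewski's retraction argument. Suppose that $\tilde F$ has no critical point in $K\times\{|c|\le c_0\}$. A partition of unity gives a smooth vector field along which $\tilde F$ strictly decreases on this set, and which equals $(0,c)$ for $|c|\ge2c_1$.

A trajectory starting at $(b_0,c)$ cannot meet $\partial K$ while $|c|\le2c_1$, and afterwards its first component is constant. By compactness it leaves in finite time, necessarily through $\{|c|=c_0\}$, and transversally. The exit point defines a retraction of the disc onto its boundary, which is impossible.

So $F$ has a critical point, and Proposition \ref{nat} gives a solution of energy $(k+1)J(U)+o(1)$. It is $o(1)$-close in $L^N$ to $\hat B-w$, so it changes sign. Finally, $\int|u|^N=nJ(u)$ for solutions and $Y(\mathbb S^n)^{n/2}=c_n^{n/2}\int U^N$. \hfill$\square$

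\subsection{Proof of Proposition \ref{red}}
Let $\cZ=\{\|f\|\le\eta_1\delta,\ \|\psi+w\|\le\delta\}$. Let $\cP$ be the integral in \eqref{G} over $\Bb_3$, minus its flat counterpart. We write $\cG$ for either $\cG_b$ or $\cG_0^\flat$.

\begin{lem}\label{reg}
On $\cZ$ the following hold.
\begin{enumerate}[\rm(i)]
\item $\|\cG''(z)\|\lesssim1$ and $\|\cG''(z)-\cG''(z')\|\lesssim\|z-z'\|/\delta+o(1)$.
\item $\|\cP'\|+\|\partial_c\cP'\|\lesssim\mu^2\alpha^{1/2}+\mu^{n_*}$, and $|\partial_c^l\cP(z_*)|\lesssim\theta$ for $l\le2$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof:} Write $\psi=-w+\phi$. By \eqref{w}, the local norm $\|\cdot\|_j$ of $\psi$ on $\Sigma_j\setminus D_j$, and that of $\psi+U_j$ on $D_j$, are $O(\delta)$. We often use $[\dot f]_j\le\|\dot f\|/\delta$. Outside $\Bb_3$ nothing depends on $f$.

\emph{The quadratic terms.} On $D_j$ they are the sum of $\frac12\int|\nabla\psi|^2$, which does not depend on $f$, and of $\frac12\cC_j(\psi,\psi)$, where
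$$\cC_j(\phi_1,\phi_2)=\int_{D_j}\langle\nabla\phi_1,\nabla\phi_2\rangle_{\hat g}-\langle\nabla\phi_1,\nabla\phi_2\rangle+\hat s\phi_1\phi_2 .$$
Clearly $|\cC_j(\phi_1,\phi_2)|\lesssim\mu^2\|\phi_1\|_j\|\phi_2\|_j$. When $\phi_1=U_j$ we integrate by parts. We use (c), the bound $\|U_j\|_2\lesssim d^2$, and $|\nabla U_j|\lesssim1/d$ on $\partial D_j$. This gives
\begin{equation}\label{core}
|\cC_j(U_j,\phi_2)|\lesssim(\mu^2\delta+\mu^4d^3)\|\phi_2\|_j,\qquad |\cC_j(U_j,U_j)|\lesssim\mu^2\delta^2+\mu^4d^4 .
\end{equation}
The terms in $\mu^4$ are the volume integrals, and by \eqref{sizes} they are smaller than the others. So inside $\cC_j$, the function $U_j$ behaves like one of norm $\delta$.

By (a), the $l$-th derivative of the contribution of $\Sigma_j$, without the fixed term, is therefore bounded by
$$C\delta^2\prod_{i=1}^l\big([\dot f_i]_j+\|\dot\psi_i\|_j/\delta\big).$$
Summing over $j$ with $l=2,3$ gives (i) for these terms. For $\cP$ there is an extra factor $\mu^2$, and $\delta k^{1/2}\asymp\alpha^{1/2}$. This gives (ii).

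\emph{The linear term.} By (b) and \eqref{w}, its gradient is $O(\mu^{n_*})$ and its Hessian is $O(\mu^{n_*}/\delta)=o(1)$. Its value at $z_*$ is $O(\mu^{n_*}\alpha)$. The same bounds hold after differentiating in $c$.

\emph{The nonlinear term outside the $D_j$.} For $v\asymp1$,
$$|\cN|+|\partial_v\cN|+|\partial_v^2\cN|\lesssim\psi^2+|\psi|^N,\qquad |\partial_\psi\cN|+|\partial_v\partial_\psi\cN|\lesssim|\psi|+|\psi|^p .$$
We have $\int_{\Sigma_j\setminus D_j}\psi^2=o(\delta^2)$, by \eqref{w} and because $\Sigma_j$ has small volume. The terms $|\phi|^N$ and $|\phi|^p$ are estimated globally by H\"older's inequality, and gain a factor $\delta^{p-1}$. So the $ff$ and $f\psi$ blocks of the Hessian are $o(1)$.

\emph{The nonlinear term on $D_j$.} Here
$$\big|\partial_v\cN-|\psi|^{p-1}\psi\big|+|\partial_v^2\cN|\lesssim1+|\psi|+|\psi|^{p-1},\qquad |\partial_v\partial_\psi\cN|\lesssim1+|\psi|^{p-1}.$$
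By \eqref{Uj} and H\"older's inequality, the first right-hand side has integral $O(d^n)$, and the second has $L^{N'}$ norm $o(\delta)$. Likewise $\int_{D_j}\big||\psi|^{p-1}\psi+U_j^p\big|=o(\delta^2)$. So the $f\psi$ block is $o(1)$. Up to $o(1)$, the $ff$ block is the Hessian of $\sum_j\int_{D_j}U_j^p\hat B$. This satisfies (i) by (a), since $\int U_j^p\lesssim\delta^2$.

The $\psi\psi$ block of the nonlinear term is $p\int|\hat B+\psi|^{p-1}\dot\psi^2dv_{\hat g}$. It satisfies (i) because $\hat B+\psi$ varies by $o(1)$ in $L^N$ over $\cZ$.

Finally, (ii) for the nonlinear term follows from the same pointwise bounds. One factor $[\dot f]_j$ is replaced by $\mu^2$, and $\delta^2\sum_j\mu^4\asymp\mu^4\alpha$. \hfill$\square$

\begin{lem}\label{lin}
The form $\partial_\psi^2\cG(z_*)$ is invertible on $\cH$, with uniformly bounded inverse.
\end{lem}

\noindent\textbf{Proof:} Since $c_0$ is small, we may take $c=0$. By \eqref{w} and \eqref{Uj}, $|\hat B-w|^{p-1}$ is $o(1)$-close in $L^{n/2}$ to $U^{p-1}+\sum_j1_{D_j}U_j^{p-1}$. So up to $o(1)\|\phi\|^2$ the form is
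$$\mathcal Q(\phi)=\int\phi P\phi-p\int U^{p-1}\phi^2-p\sum_j\int_{D_j}U_j^{p-1}\phi^2 .$$

On $D^{1,2}(\R^n)$, the form $\mathcal Q_0=\int|\nabla\phi|^2-pU^{p-1}\phi^2$ has index one, and its kernel is spanned by the derivatives of $U_{x,\nu}$ \cite{BE}. Fix $\phi_*\in C_c^\infty$ orthogonal to $\Theta$, with $\mathcal Q_0(\phi_*)<0$. Then $\mathcal Q_0$ is coercive on the functions that are orthogonal to $\Theta$ and $\mathcal Q_0$-orthogonal to $\phi_*$. Passing to weak limits, we find $\eta>0$ such that these conditions imply
\begin{equation}\label{loc}
p\int_{\Bb_L}U^{p-1}\phi^2\le(1-\eta)\int_{\Bb_L}|\nabla\phi|^2+o(1)\|\phi\|^2_{L^N(\Bb_L)}\qquad(L\to\infty).
\end{equation}

Let $\cH^-$ be spanned by $\phi_*$, its $k$ rescaled copies at the $x_j$, and the negative eigenfunctions of $P_g$. (There are no such eigenfunctions in the flat case.) The copies have disjoint supports. The interaction of each copy, or of each $\Theta_j$, with the remaining generators is $O(\delta^2)$, and $k\delta^4\to0$. The function $\phi_*$ and the eigenfunctions live at different scales. So $\mathcal Q$ is uniformly negative on $\cH^-$, and a correction of size $o(1)$ puts $\cH^-$ inside $\cH$.

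Let $\cH^+\subset\cH$ be defined by the $\dim\cH^-$ corresponding orthogonality conditions, taken in $L^2$ for the eigenfunctions. We claim that $\mathcal Q$ is uniformly positive on $\cH^+$. Otherwise there are $\phi_k\in\cH^+$ with $\|\phi_k\|=1$ and $\mathcal Q(\phi_k)\le o(1)$. Let $\phi_\infty$ be a weak limit on $(M,g)$, and $\phi_0$ a weak limit in the chart $\Xi_b$. The volume of $\bigcup D_j$ tends to $0$. So lower semicontinuity outside $\bigcup D_j$, and \eqref{loc} on each $D_j$, give
$$\liminf\mathcal Q(\phi_k)\ge\int\phi_\infty P\phi_\infty+\mathcal Q_0(\phi_0).$$
Both forms are coercive on the limits, so $\phi_\infty=\phi_0=0$. Then \eqref{loc} gives $\mathcal Q(\phi_k)\ge\eta\|\phi_k\|^2-o(1)$, a contradiction. The min-max principle now excludes spectrum near $0$. \hfill$\square$

\medskip
Let $w_f=\chi_*\sum_jU_{y_j,\nu_j}$, $V_f=U-w_f$, $a_j=\nu_j^{(n-2)/2}$ and
$$\cM(f)=\beta\Big(\sum_ja_jU(y_j)-\frac\kappa2\sum_{i\ne j}a_ia_j|y_i-y_j|^{2-n}\Big).$$

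\begin{lem}\label{ansatz}
On $\R^n$ we have $\|J'(V_f)\|=o(\delta)$ and $J(V_f)=(k+1)J(U)+\cM(f)+o(\delta^2)$.
\end{lem}

\noindent\textbf{Proof:} As $\Phi_f$ is bi-Lipschitz, \eqref{w} and \eqref{Uj} hold for the deformed ring. In this proof $U_j$ and $D_j'$ refer to that ring. On $D_j'$ write $-V_f=U_j+r_j$, where $|\nabla^lr_j|\lesssim d^{-l}$.

The residual $\Delta V_f-|V_f|^{p-1}V_f$ is $O(U_j^{p-1})$ on $D_j'$. Elsewhere it is $O(\alpha\rho^{3-n})$ and supported in $\Bb_4$. By \eqref{Uj}, its $L^{N'}$ norm is $O(\alpha+d^{n/2}|\log d|)=o(\delta)$.

Next, $J(V_f)=J(U)+\frac12\int|\nabla w_f|^2-\int\cN(U,-w_f)$. Here
$$\int|\nabla w_f|^2=\sum_{i,j}\int U_j^pU_i+O(\alpha^2).$$
Outside the balls, $\cN\lesssim w_f^2$ has integral $O(\alpha^2+d^{n-1}|\log d|)$. On $D_j'$,
$$\cN(U,-w_f)=\tfrac1NU_j^N+U_j^pr_j+O(U_j^{p-1}+U_j).$$
We expand $r_j$ at $y_j$, and the linear term integrates to zero. Hence
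$$\int_{D_j'}U_j^pr_j=\beta a_jr_j(y_j)+O(d^n|\log d|),$$
and similarly for $\int U_j^p\sum_{i\ne j}U_i$. The tails outside $D_j'$ are $O(d^n)$. Also $U_i(y_j)=\kappa a_i|y_i-y_j|^{2-n}(1+O(d^2))$. The total error is $O(\alpha^2+d^{n-1}|\log d|)=o(\delta^2)$. \hfill$\square$

\begin{lem}\label{discrete}
We have $\cM'(0)=0$ and $\|\cM'''\|\lesssim1/\delta$. The form $\cM''(0)$ is invertible on $\cF$, with uniformly bounded inverse.
\end{lem}

\noindent\textbf{Proof:} Put $s=n-2\ge3$. A pair at cyclic distance $l$ contributes $O(\delta^2l^{-s})$ to $\cM$. Each derivative adds a factor bounded by the values of $[\dot f]$ at the two indices plus its mean between them. This gives the bound on $\cM'''$.

Let $\hat y_j\in\mathbb S^n$ correspond to $y_j$, and put $q_j=a_jU(y_j)/(aU(x_k))$. Then $\cM=\beta aU(x_k)\,\mathcal E$, where
$$\mathcal E=\sum_jq_j-\frac1{2T}\sum_{i\ne j}q_iq_j|\hat y_i-\hat y_j|^{-s}.$$
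The regular ring with $q_j=1$ is critical, by the definition of $T$ and by reflection symmetry. To first order, $\tau_j^\parallel$ is the angular shift of $\hat y_j$ and $\tau_j^\perp$ is its height above the circle. The second-order part of $\mathcal E$ splits into a form in $\tau^\perp$ and a form in $(\dot q,\tau^\parallel)$. Both are diagonalized by the Fourier modes $e^{ihjd}$, $|h|\le k/2$.

\emph{Normal directions.} Let $\ell_l=2|\sin(ld/2)|$. On the mode $h$, the form is $\sum_j|\tau_j^\perp|^2$ times
$$\frac s4\Big(\frac1T\sum_{l=1}^{k-1}\ell_l^{-s}\,\frac{\ell_{hl}^2}{\ell_l^2}-1\Big).$$
This equals $-s/4$ for $h=0$. The modes $h=\pm1$ are excluded from $\cF$. For $|h|\ge2$ we keep only $l=1$ and $l=k-1$, whose total weight $2\ell_1^{-s}/T$ tends to $1/\zeta(s)>0.8$. Since $\ell_h^2/\ell_1^2\ge3.9$, the bracket is at least $\frac12\ell_h^2/\ell_1^2$. This is the required bound.

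\emph{Tangential directions and weights.} Put $v_j=\tau_j^\parallel/d$. The pairs at distance $l$ contribute at most $Cl^{-s}\sum_j(\dot q_j^2+(v_{j+1}-v_j)^2)$. So, up to an error $o(1)$ in this norm, we may let $d\to0$ term by term. The form becomes $-1/(2\zeta(s))$ times
$$\sum_{l\ge1}\sum_j\Big(\frac{\dot q_j\dot q_{j+l}}{l^s}-s\,\frac{(\dot q_j+\dot q_{j+l})(v_{j+l}-v_j)}{l^{s+1}}+\frac{s(s+1)}2\,\frac{(v_{j+l}-v_j)^2}{l^{s+2}}\Big).$$
For $h=0$ only $\dot q$ occurs in $\cF$, with coefficient $\zeta(s)$. For $\varphi=hd\ne0$ put $X=\cos\varphi$ and
$$S_0=\sum_{l\ge1}\frac{\cos l\varphi}{l^s},\qquad S_1=\sum_{l\ge1}\frac{\sin l\varphi}{l^{s+1}\sin\varphi},\qquad S_2=\sum_{l\ge1}\frac{1-\cos l\varphi}{l^{s+2}(1-X)} .$$
In the variables $\dot q_j$ and $v_{j+1}-v_j$, the symbol is a bounded Hermitian $2\times2$ matrix with determinant $-\frac{s^2}2\mathcal D$, where
$$\mathcal D=(1+X)S_1^2-\tfrac{s+1}s\,S_0S_2 .$$
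It suffices to show that $\mathcal D\ge0.2$. Let $\eta=\zeta(s)-1\le0.203$. From $|\sin l\varphi|\le l|\sin\varphi|$ we get
$$S_0\le X+\eta,\qquad 1\le S_2\le1+\eta,\qquad |S_1-1|\le\eta .$$
There are three cases.
\begin{itemize}
\item If $X<0$, then $\mathcal D\ge0.63(1+X)-1.604\max(X+0.203,0)$ when $X\ge-0.203$, and $\mathcal D\ge0.63(1+X)-(X+0.203)$ otherwise. Both bounds exceed $0.3$.
\item If $X\ge0$ and $s\ge4$, then $\eta\le0.083$ and $\mathcal D\ge0.84(1+X)-1.36X-0.113\ge0.2$.
\item If $X\ge0$ and $s=3$, keeping the term $l=2$ gives $S_1\ge0.922+X/8$. Then
$$\mathcal D\ge(1+X)(0.85+0.23X)-1.604X-0.326\ge0.2 .$$
\end{itemize}
Finally, since $\sum_j\tau_j^\parallel=0$, the discrete Poincar\'e inequality controls $\tau^\parallel$ by the differences of $v$. \hfill$\square$

\medskip
We can now prove Proposition \ref{red}. For $\eta_1,\eta_2$ small, Lemma \ref{lin} and H\"older's inequality show that $\partial_\psi^2\cG$ stays close to a uniformly invertible form on the larger set $\{\|f\|\le\eta_1\delta,\ \|\psi+w\|\le\eta_2\}$. There $\cG(f,\cdot)$ has at most one critical point, and the distance to it is controlled by the gradient.

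\emph{The flat case.} By Lemmas \ref{ansatz} and \ref{reg}, $\|\partial_\psi\cG(f,-w)\|\lesssim o(\delta)+\|f\|$. So the critical point $\psi(f)$ exists, and $\|\psi(f)+w\|\le\delta/2$ if $\eta_1$ is small.

Let $\psi^f=-\omega\,w_f\circ\Phi_f$, with the flat $\omega$, so that $\cG_0^\flat(f,\psi^f)=J(V_f)$. By \eqref{w}, $\psi^f+w$ has norm $O(\alpha^{1/2})=o(1)$. It is bounded on the $D_j$ and is $O(\alpha)$ on $\Bb_{1/4}$. So it violates the constraints by $O(k^{1/2}\delta^2+\alpha)=o(\delta)$. By Lemma \ref{ansatz}, $\|\psi^f-\psi(f)\|=o(\delta)$, and $\mathcal S(f)=\cG(f,\psi(f))$ satisfies
\begin{equation}\label{S}
\mathcal S(f)=\text{constant}+\cM(f)+o(\delta^2).
\end{equation}

\emph{The curved case.} We now know that $(f,\psi^f)\in\cZ$, and $\psi^f$ has norm $O(\alpha)$ outside $\Bb_3$. By Lemma \ref{reg}(ii) and $\|R\|_{N'}=o(\delta)$, we still have $\partial_\psi\cG_b(f,\psi^f)=o(\delta)$. Also $\cG_b(f,\psi^f)=J(V_f)+J(B)-J(U)+o(\delta^2)$. So $\psi(f)$ exists and \eqref{S} holds for $\cG_b$ too.

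\emph{Solving for $f$.} In both cases $\mathcal S''$ is the Schur complement of $\partial^2_\psi\cG$ in $\cG''$, so it satisfies the estimates of Lemma \ref{reg}(i). Take first and second differences of \eqref{S} with step $\eta\delta$, where $\eta\to0$ slowly. With Lemma \ref{discrete}, this gives
$$\mathcal S'(0)=o(\delta),\qquad \mathcal S''(0)=\cM''(0)+o(1).$$
Hence $\cG'=o(\delta)$ at $(0,\psi(0))$, and $\cG''$ is uniformly invertible there. By Lemma \ref{reg}(i), the contraction principle applies on a ball of radius $\eta\delta$, for a fixed small $\eta$. It gives $z_b$ and the stated inequality.

For nearby values of $b$ we identify the function spaces by diffeomorphisms of $M$ that match the charts $\Xi_b$ on $\Bb_5$. Then $\cG_b(z)$ is jointly $C^2$, and $z_b$ is $C^1$ by the implicit function theorem. \hfill$\square$

\subsection{Proof of Proposition \ref{exp}}

\subsubsection*{The flat crown}
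Let $(f^\flat,\psi_0)$ be the critical point of $\cG_0^\flat$, and let $J_k$ be its value. By Lemma \ref{ansatz}, $J_k=(k+1)J(U)+O(\alpha)$.

Pushing forward by $M_c$ and pulling back by $\Psi_c$ does nothing on $\Bb_4$, and carries $\cG_0^\flat$ to $\cG^\flat_c$. It gives a critical point $(f^\flat,\psi_c)$ of $\cG_c^\flat$ with the same value $J_k$, and $\psi_c=\psi_0$ on $\Bb_4$.

Outside $\Bb_2$, the function $U+\psi_0$ solves the Yamabe equation, and $\psi_0$ has norm $o(\delta)$ there. Elliptic regularity, after a Kelvin transform, gives
\begin{equation}\label{far}
|\nabla^l\psi_c|+|\nabla^l\partial_c\psi_c|\lesssim\delta\,|y|^{2-n-l}\qquad(|y|\ge3,\ l\le1).
\end{equation}
Let $\chi_\mu$ be a cut-off at radius $r_1/\mu$, where $r_1$ is so small that $\chi=1$ and $B\asymp U$ on its support. Our test point is $z_b^\flat=(f^\flat,\chi_\mu\psi_c)$. It satisfies the constraints, and $\|z_b^\flat-z_*\|=o(\delta)$.

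\subsubsection*{The exterior region}
Let $\cO_b$ and $\cO^\flat_c$ be the parts of the integral in \eqref{G} outside $\Bb_3$. Put
$$e_c=\cO_b(\chi_\mu\psi_c)-\cO_c^\flat(\psi_c),\qquad \ell_c(\phi)=\cO_b'(\chi_\mu\psi_c)\phi-(\cO_c^\flat)'(\psi_c)(\chi_\mu\phi).$$
On the support of $\chi_\mu$, the metrics differ by $O(\mu^2|y|^2)$, the potentials by $O(\mu^2)$, and $B$ differs from $U$ by $O(\mu^3)$. For $n\ge6$ we have $|R|\lesssim\mu^4|y|^2U$ there, and for $n=5$ we have $\|R\|_{N'}\lesssim\mu^3$. The coefficients depend on $c$ only in $\Bb_5$. Since $\int_{|y|>3}|y|^{4-2n}<\infty$, \eqref{far} gives
\begin{equation}\label{ext}
\begin{aligned}
|e_c|+|\partial_ce_c|&\lesssim\mu^2\delta^2+\delta\theta=o(\theta),\\
\|\ell_c\|+\|\partial_c\ell_c\|&\lesssim\|R\|_{N'}+\mu^{n_*}+\delta\,\theta^{1/2}|\log\mu|=o(\theta^{1/2}).
\end{aligned}
\end{equation}

\subsubsection*{Reduction to $\cP(z_*)$}
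The flat point is critical, so $\cG_b'(z_b^\flat)=\cP'(z_b^\flat)+\ell_c$. This is $o(\theta^{1/2})$ by Lemma \ref{reg}(ii) and \eqref{ext}. By Proposition \ref{red}, $z_b-z_b^\flat=(\dot f,\phi)$ has norm $o(\theta^{1/2})$. By Lemma \ref{reg}(ii), $\cP$ and $\partial_c\cP$ vary by $o(\theta)$ over distances $o(\delta)$. Hence
\begin{equation}\label{F}
F(b)=\cG_b(z_b^\flat)+o(\theta)=J_k+J(B)-J(U)+\cP(z_*)+o(\theta).
\end{equation}

Since $z_b$ is critical, we may compute $\partial_cF$ with $(\dot f,\phi)$ held fixed. The flat integral over $\Bb_3$ does not depend on $c$, so
$$\partial_cF=(\partial_c\cP)(z_b)+\partial_c\big[\cO_b(\chi_\mu\psi_c+\phi)\big].$$
We expand the last bracket in $\phi$. The quantities $\cO_c^\flat(\psi_c)$ and $(\cO_c^\flat)'(\psi_c)(\chi_\mu\phi)$ do not depend on $c$. Indeed, they differ from the corresponding flat integrals over $\Bb_3$ only by sign and by a constant. So the terms of order zero and one contribute $\partial_ce_c+\partial_c\ell_c(\phi)=o(\theta)$.

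The remainder consists of a quadratic form and of $\int\cN(v,\phi)$, where $v=B+\chi_\mu\psi_c$. We have $|\partial_cv|\lesssim|v|$, and $|v\,\partial_v\cN(v,\phi)|\lesssim|v|^{p-1}\phi^2+|\phi|^N$. So the $c$-derivative of the remainder is $O(\|\phi\|^2)=o(\theta)$. We conclude that
\begin{equation}\label{dF}
\partial_cF=\partial_c\cP(z_*)+o(\theta).
\end{equation}

\subsubsection*{The term of order $\mu^2$}
At $z_*$, regard $\mu$ as a free parameter. Apart from the terms $O(\mu^{n_*})$ in $B$ and $R$, the coefficients are smooth in $\mu$ and agree with the flat ones to first order. We apply the estimates of Lemma \ref{reg}, including \eqref{core}, to their Taylor remainders. This gives
$$\cP(z_*)=\mu^2\cP_2+O(\mu^3\alpha+\mu^4d^3)=\mu^2\cP_2+o(\theta),$$
where $\cP_2$ does not depend on $\mu$.

To find $\cP_2$ we undo the pull-back by $\Phi$. The function $w$ becomes $w+\mu^2\dot w+O(\mu^3)$, where $\dot w$ is supported in $\bigcup D_j'$ and $|\dot w|\lesssim U_j$ on $D_j'$. Let $U_j'$ be the image of $U_j$ under $M_c$. It has centre $y_j'$, and we write $a_j'$ for its scale to the power $\frac{n-2}2$. By \eqref{cnc} and the chain rule,
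$$\cP_2=\tfrac16I-J'(V_0)\dot w+O(\alpha^2),\qquad I=\sum_{i,j}\int W_{lamb}\,y^ay^b\,\partial_lU_i'\,\partial_mU_j' .$$

On $D_j'$ the residual of $V_0$ is $O(U_j^{p-1}|r_j|+1)$, with $r_j$ as in Lemma \ref{ansatz}. By the choice of $\nu$, $|r_j|\lesssim d^2+|y-x_j|/d$. Hence $|J'(V_0)\dot w|\lesssim kd^{n-1}=o(\alpha)$.

We now compute $I$. By the symmetries of $W$, the operator $\mathcal W=W_{lamb}\,y^ay^b\partial_l\partial_m$ is in divergence form and commutes with $\Delta$. Let $Z_i$ be the decaying solution of $\Delta Z_i=U_i'$. It is a function of $r=|y-y_i'|$. The $(i,j)$ term of $I$ equals $-\int(U_j')^p\,\mathcal WZ_i$, and
$$\mathcal WZ_i=W(y_i',y,y_i',y)\,\frac1r\frac{d}{dr}\Big(\frac1r\frac{dZ_i}{dr}\Big).$$
For $i=j$ the term vanishes, because $W$ is trace-free. We have $|\mathcal WZ_i|\lesssim U_i'$, and the radial factor is $\frac{n-2}2\kappa a_i'r^{-n}(1+o(1))$ for $r\gg\nu$. So for $i\ne j$ the term is
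$$-\frac{n-2}2\,\kappa\beta\,\frac{a_i'a_j'}{|y_i'-y_j'|^{n-2}}\left(\frac{W(y_i',y_j',y_i',y_j')}{|y_i'-y_j'|^2}+o(1)\right).$$

By M\"obius invariance, $a_i'a_j'|y_i'-y_j'|^{2-n}=a^2|x_i-x_j|^{2-n}(1+o(1))$. The quotient in brackets is $W_\xi(e)$ times the squared distance from $0$ to the line through $y_i'$ and $y_j'$. The sum is dominated by neighbouring pairs. For these the distance tends to $y\cdot\mathbf n$, where $\mathbf n$ is the outer normal of the tilted circle.

On this circle, of radius $R_c=1/\cos|c|$, we have $1+|y|^2=2R_c\,y\cdot\mathbf n$. The points are equidistributed for the measure $2(1+|y|^2)^{-1}ds$, of total mass $2\pi$. So the mean of $(y\cdot\mathbf n)^2$ is $\frac1{2\pi R_c}\int y\cdot\mathbf n\,ds=R_c$. Using $\kappa aT=U(x_k)$, we obtain
$$I=-\frac{n-2}2\,\beta\,U(x_k)\,ak\,\frac{W_\xi(e)}{\cos|c|}+o(\alpha).$$
Since $ak/\alpha$ has a positive limit, there is $\gamma>0$ such that
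$$\cP(z_*)=-\gamma\,\theta t^2\,\frac{W_\xi(e)}{\cos|c|}+o(\theta).$$
As $\partial_c^2\cP(z_*)=O(\theta)$, this expansion also holds in $C^1$ with respect to $c$. The proposition follows from \eqref{F}, \eqref{dF} and Proposition \ref{one}(ii). \hfill$\square$

\subsection{Proof of Proposition \ref{nat}}
Let $u=\hat B+\psi$. There are multipliers $\Lambda_j\in\R^{n+1}$ with $J_{\hat g}'(u)=\sum_{j=0}^k\Lambda_j\cdot\Theta_j$. In particular $\psi$ is of class $C^2$.

Vary $b$ and $f\in\cF$, keeping $\psi$ fixed in the chart $\Xi_b\circ\Phi$. Let $\dot u$ be the resulting variation of the function on $M$, read in that chart. Since $z_b$ and $b$ are critical,
\begin{equation}\label{mult}
\sum_{j=0}^k\Lambda_j\cdot\int\Theta_j\,\dot u\,dy=0 .
\end{equation}

To such a variation we attach a vector $X=(X_0,\dots,X_k)$, with the Euclidean norm. We put $X_0=(\dot\mu/\mu,\dot\xi/\mu)$. For $j\ge1$ we put $X_j=(\frac1n\operatorname{div}Y(x_j),\,Y(x_j)/\nu)$, where $Y$ is the velocity field of the chart.

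Every $X$ comes from a variation with
$$|X_0|+|\dot e|+|\dot c|+\max_j(|\dot\sigma_j|+|\dot\tau_j|)\lesssim|X| .$$
To see this, first choose $\dot\xi$ and $\dot\mu$. The remaining displacement of the ring is $O(|X|)$ at each point. Rotations of $e$ and variations of $c$ give $2n-1$ motions of the ring which, for $c_0$ small, are close to the modes excluded from $\cF$. We use them to cancel the $2n-1$ averages that define $\cF$. What is left is a variation $\dot f\in\cF$.

For $j\ge1$, on the support of $\Theta_j$ the field $DY$ differs from a constant dilation and rotation by $O(\mu^2+\nu)|X|$. Rotations act trivially on $U_j$. The variation of $B$ is $O(|X|)$ there, and $\psi+U_j$ is $O(\delta)$ in $L^N(D_j)$. Moving the derivative onto $\Theta_j$, we get
$$\int\Theta_j\,\dot u=-X_j+O(\delta+d^2)|X| .$$
On $\Bb_{1/4}$ we have $\psi=o(1)$ in $H^1$, and the variation of $B$ is that of the bubble up to $o(1)$. So
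$$\int\Theta_0\,\dot u=(I+O(c_0))X_0+o(|X|).$$
Since $k(\delta+d^2)^2\to0$, the linear map $X\mapsto(\int\Theta_j\dot u)_j$ is invertible. By \eqref{mult}, all the $\Lambda_j$ vanish. This completes the proofs of Theorems \ref{th2} and \ref{th1}. \hfill$\square$

\end{document}
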